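\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\st}{{*}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Envelopes and osculates of Willmore spheres]
{Envelopes and osculates of Willmore spheres:\\ a direct proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC--class: 53Axx, 53Cxx, 30Fxx}
\maketitle

\parindent0em
\parskip0.4em

\section{Introduction}

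A surface in $4$--space with a conformal parametrization is a
holomorphic curve in the quaternionic projective line
\cite{coimbra}, \cite{Klassiker}. Constructions from the projective
theory of curves thereby become transformations of surfaces. The most
basic one cuts the tangent lines of a curve $f$ in $\HP^n$ with a
hyperplane. The result is a curve $\tilde f$ in $\HP^{n-1}$, called a
\emph{tangent curve} or first osculate of $f$, and $f$ is called an
\emph{envelope} of $\tilde f$.

Leschke and Pedit \cite{LP} studied these constructions for Frenet
curves. Such a curve carries a complex structure $S$ which generalizes
the mean curvature sphere, and whose derivative splits by type into
the two Hopf fields $A$ and $Q$. We call the curve Willmore if $S$ is
harmonic. This is the form in which the proofs of \cite{LP} use and
establish the Willmore condition. Its relation to the variational
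definition is recalled in Section~\ref{sec:willmore}. The main result
of \cite{LP} has two parts: a Willmore sphere which is not a twistor
projection has a Willmore envelope \cite[Thm.~3.8]{LP}, and the tangent
curves of a Willmore sphere are Willmore \cite[Thm.~3.4]{LP}.

We give a simpler proof of the first part, in all dimensions and with
Weierstrass points allowed. \emph{The second part cannot be proved,
because it is false as stated.} We show that the tangent curve of a
Frenet sphere with respect to a hyperplane $H$ is Willmore exactly when
$Q$ takes values in $H$. For every $n\ge2$ this yields a Willmore
sphere in $\HP^n$ without any Willmore tangent curve.

The envelope we use is the one found in \cite{LP}. What changes is the
proof that it is Willmore. In \cite{LP} the envelope is first shown to
satisfy a constrained Willmore equation. Four lemmas then remove the
multiplier, by determining its type, proving that it is holomorphic and
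computing the degree of its bundle. That argument also draws on the
existence theorem for canonical complex structures and on the
holomorphicity of the flag derivatives. We instead differentiate the
formula for $S$ once and observe that the result is already split by
type. So a Willmore sphere and its envelope have \emph{the same Hopf
field $Q$}, and the Willmore equation $d\st Q=0$ is inherited. The same
observation gives the criterion for tangent curves.

The genus enters, as it does in \cite{LP}, through a vanishing theorem.
Here it is the identity $AQ=0$ for the given sphere, which follows from
one scalar holomorphic differential. For Willmore spheres in $S^4$ this
identity is known \cite{coimbra}, \cite{tori}. In $\HP^n$ it belongs to
the circle of ideas of Leschke's classification \cite{Le}, and we do
not claim it as new. The short proof included here is modelled on the
isotropy arguments of Calabi \cite{Calabi} and Eells--Wood \cite{EW}.
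Apart from calculus we only use the local solvability of
Cauchy--Riemann equations and the absence of holomorphic differentials
on $S^2$.

Tangent curves are dual to projections, and \cite[Sec.~3]{Le} contains
two related observations in that dual setting. One is a variational
argument for enlarging the linear system of a Willmore curve, see
Remark~\ref{rem:variational}. The other, attributed there to Peters
\cite{Peters}, is that projections of Willmore curves need not be
Willmore, which anticipates the failure of the second part. All
statements about \cite{LP} refer to its arXiv version.

\section{Tangent curves and envelopes in $\HP^n$}
\label{sec:frenet}

We begin with notation. Let $M$ be a connected Riemann surface and put
$\st\omega=\omega\circ J_M$ for $1$--forms. A map $f:M\to\HP^n$,
$n\ge1$, is regarded as a line subbundle $L$ of the trivial right
quaternionic bundle $V=M\times\H^{n+1}$.

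Let $S\in\Gamma(\End V)$ be a complex structure, $S^2=-1$. A $1$--form
has type $(1,0)$ if $\st\omega=S\omega$ and type $(0,1)$ if
$\st\omega=-S\omega$. The \emph{Hopf fields} of $S$ are defined by the
type decomposition
\begin{equation}\label{eq:dS}
dS=2(\st Q-\st A),
\end{equation}
with $A$ of type $(1,0)$ and $Q$ of type $(0,1)$. As $dS$ is closed and
anticommutes with $S$,
\begin{equation}\label{eq:types}
\st A=SA=-AS,\qquad \st Q=-SQ=QS,\qquad d\st A=d\st Q.
\end{equation}
Right multiplication by $i$ turns $V$ into a complex bundle. It is the
sum of the $i$--eigenbundle $E$ of $S$ and the $(-i)$--eigenbundle
$Ej$. Differentiating $S\varphi=\varphi i$ and using $dS=2(A+Q)S$ gives
\begin{equation}\label{eq:component}
(A+Q)\varphi=\text{the $Ej$--component of }d\varphi,
\qquad\varphi\in\Gamma(E).
\end{equation}

\begin{definition}[{\cite[Sec.~2]{LP}}]
The map $f$ is a \emph{Frenet curve} with \emph{canonical complex
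structure} $S$ if there is a smooth $S$--stable flag
$L=V_0\subset V_1\subset\dots\subset V_n=V$, with $V_k$ of rank $k+1$,
such that the following hold.
\begin{itemize}
\item[(F1)] For $0\le k<n$ we have
$d\Gamma(V_k)\subset\Omega^1(V_{k+1})$. The induced $1$--forms
$\delta_k:V_k/V_{k-1}\to V_{k+1}/V_k$, where $V_{-1}=0$, have only
isolated zeros and satisfy $\st\delta_k=S\delta_k=\delta_kS$.
\item[(F2)] $AV\subset L$ and $QV_{n-1}=0$.
\end{itemize}
The zeros of the $\delta_k$ are the \emph{Weierstrass points} of $f$.
\end{definition}

Now let $n\ge2$, let $H=\ker\alpha\subset\H^{n+1}$ be a hyperplane, and
let $L$ be any line subbundle with $V=L\oplus H$. Write $L=\psi\H$ with
$\alpha\psi=1$. Then $d\psi$ takes values in $H$, and $P=1-\psi\alpha$
is the projection onto $H$ along $L$. Flags in $V$ beginning with $L$
correspond to flags $\tilde L=\tilde V_0\subset\dots\subset\tilde
V_{n-1}=H$ by
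\[
V_k=L\oplus\tilde V_{k-1}.
\]
If $V_k$ is the flag of a Frenet curve $f$, then $\tilde L=V_1\cap H$
is the \emph{tangent curve} $\tilde f$ with respect to $H$, and $f$ is
an \emph{envelope} of $\tilde f$.

The complex structures which stabilize the flag $V_k$ are given by
\begin{equation}\label{eq:S}
S\psi=\psi N,\qquad S|_H=\tilde S+\psi\beta.
\end{equation}
Here $\tilde S$ is a complex structure on $H$ stabilizing the flag
$\tilde V_k$, and the maps $N:M\to\H$ and $\beta:M\to H^*$ satisfy
$N^2=-1$ and $\beta\tilde S=-N\beta$. We denote the Hopf fields of
$\tilde S$ by $\tilde A$ and $\tilde Q$. One computation serves for
both tangent curves and envelopes, compare
\cite[Thms.~2.4 and 2.7]{LP}.

\begin{lemma}\label{l:split}
\textup{(i)} The pair $(V_k,S)$ satisfies \textup{(F1)} if and only if
$(\tilde V_k,\tilde S)$ does and
\begin{equation}\label{eq:T1}
d\psi\in\Omega^1(\tilde L)\text{ has only isolated zeros},\qquad
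\st d\psi=\tilde S\,d\psi=d\psi\,N.
\end{equation}
\textup{(ii)} In that case $PQ=\tilde QP$, and $AV\subset L$ is
equivalent to
\begin{equation}\label{eq:T2}
2\st\tilde A=d\psi\,\beta.
\end{equation}
\textup{(iii)} If \eqref{eq:T1} and \eqref{eq:T2} hold, then
\begin{equation}\label{eq:key}
dS|_H=2\st\tilde Q+\psi\,d\beta,
\end{equation}
and $d\st\tilde A=0$ is equivalent to $\st d\beta=N\,d\beta$.
\end{lemma}

\begin{proof}
Identify $V/L$ with $H$ by $P$, and note that $PS=\tilde SP$. For
$\lambda:M\to\H$ and $v:M\to H$ we have
$Pd(\psi\lambda+v)=d\psi\,\lambda+dv$. Thus $\delta_0\psi=d\psi$, and
$\delta_k=\tilde\delta_{k-1}$ for $k\ge1$ once $d\psi$ takes values in
$\tilde L$. This proves (i).

Differentiating \eqref{eq:S} gives
\[
dS|_H=d\tilde S+d\psi\,\beta+\psi\,d\beta,\qquad
P(dS)\psi=d\psi\,N-\tilde S\,d\psi=0.
\]
Hence $P\,dS=(d\tilde S+d\psi\,\beta)P$. The map $P$ preserves types
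and $d\psi\,\beta$ has type $(1,0)$ for $\tilde S$. Therefore
$PQ=\tilde QP$ and $2P\st A=(2\st\tilde A-d\psi\,\beta)P$, which proves
(ii).

Inserting \eqref{eq:T2} into the formula for $dS|_H$ gives
\eqref{eq:key}. Finally $2d\st\tilde A=-d\psi\wedge d\beta$, and by
\eqref{eq:T1}
\[
(d\psi\wedge d\beta)(X,J_MX)=d\psi(X)\,(\st d\beta-N\,d\beta)(X).
\]
Outside a discrete set $d\psi(X)\neq0$ for all $X\ne0$, and (iii)
follows.
\end{proof}

In particular, if $f$ is Frenet, then \eqref{eq:T1} and \eqref{eq:T2}
hold, $\tilde A$ takes values in $\tilde L$, and $\tilde Q$ vanishes on
$\tilde V_{n-2}$. So $\tilde f$ is Frenet with canonical complex
structure $\tilde S$.

\section{Tangent curves and envelopes of Willmore spheres}
\label{sec:willmore}

We now impose the harmonic map equation on $S$.

\begin{definition}\label{def:willmore}
A Frenet curve is \emph{Willmore} if $d\st A=0$ or, equivalently,
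$d\st Q=0$. If $M=S^2$ it is a \emph{Willmore sphere}.
\end{definition}

For immersions into $\HP^1=S^4$ this is the classical Euler--Lagrange
equation \cite[Thm.~3]{coimbra} of the non--negative energy
\[
\mathcal W=2\int_M\langle A\wedge\st A\rangle,\qquad
\langle B\rangle=\tfrac14\tr_\R B.
\]
For general $n$, Willmore curves are introduced in \cite{LP} as
critical points of $\mathcal W$, and a separate statement
\cite[Thm.~3.2]{LP} identifies them with the solutions of $d\st A=0$.
We neither use nor reprove that statement: our hypotheses and
conclusions concern the equation. The envelopes we obtain are critical
as well (Remark~\ref{rem:variational}), and the counterexample in
$\HP^2$ is valid for either definition (Remark~\ref{rem:gap}).

Both theorems of this section rest on the following observation.

\begin{lemma}\label{l:sameQ}
Let $\tilde f$ be a Willmore sphere with flag $\tilde V_k$ and
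canonical complex structure $\tilde S$. Let $S$ be given by
\eqref{eq:S}, and assume \eqref{eq:T1} and \eqref{eq:T2}. Then
$Q|_H=\tilde Q$. If moreover $Q\psi=0$, then $Q=\tilde QP$ and
$L=\psi\H$ is a Willmore sphere with tangent curve $\tilde f$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:AQ} below gives $\tilde A\tilde Q=0$, so $\beta\tilde Q=0$
by \eqref{eq:T2}. Thus $S$ and $\tilde S$ agree on the image of $\tilde
Q$, and $2\st\tilde Q$ has type $(0,1)$ for $S$. By
Lemma~\ref{l:split}(iii) we have $\st d\beta=N\,d\beta$, so
$\psi\,d\beta$ has type $(1,0)$ for $S$. Hence \eqref{eq:key} is the
type decomposition of $dS|_H$, and $Q|_H=\tilde Q$.

If $Q\psi=0$, then $Q=\tilde QP$ vanishes on $V_{n-1}$. The other
Frenet conditions hold by Lemma~\ref{l:split}. Since $\tilde Q$
vanishes on $\tilde L$,
\[
d\st Q=(d\st\tilde Q)P+\st\tilde Q\wedge d\psi\,\alpha=0.\qedhere
\]
\end{proof}

We first treat tangent curves. The next result replaces
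\cite[Thm.~3.4]{LP}.

\begin{theorem}\label{t:tangent}
Let $f:S^2\to\HP^n$, $n\ge2$, be a Frenet curve and $H$ a hyperplane
which does not meet $f$. The tangent curve with respect to $H$ is
Willmore if and only if $Q$ takes values in $H$. In this case $f$ is
Willmore too.
\end{theorem}

\begin{proof}
As $f$ is Frenet, we have \eqref{eq:T1}, \eqref{eq:T2} and $Q\psi=0$.
If $\tilde f$ is Willmore, Lemma~\ref{l:sameQ} shows that $Q=\tilde QP$
takes values in $H$ and that $f$ is Willmore.

Conversely, let $\alpha Q=0$. Applying $\alpha$ to \eqref{eq:key} gives
$d\beta=-2\alpha\st A|_H$. Now $A$ has type $(1,0)$ and takes values in
$L$, where $\alpha S=N\alpha$. So $\st d\beta=N\,d\beta$, and $\tilde
f$ is Willmore by Lemma~\ref{l:split}(iii).
\end{proof}

Thus all tangent curves are Willmore if $Q\equiv0$, and otherwise a
generic one is not. It can happen that none is.

\begin{cor}\label{c:example}
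For each $n\ge2$ there is a Willmore sphere in $\HP^n$ with $A\equiv0$
none of whose tangent curves is Willmore.
\end{cor}

\begin{proof}
We take the twistor projection of a rational normal curve. Let
$\C^{2n+2}$ be the space of homogeneous polynomials of degree $2n+1$ in
$x,y$, and let $j$ act by the antilinear ring automorphism $x\mapsto
y$, $y\mapsto-x$. The degree is odd, so $j^2=-1$ and this space becomes
$\H^{n+1}$. Let $S^2$ be the projective line of linear forms $\ell$.
The polynomials divisible by $\ell^{2n+1-k}$ form a holomorphic
subbundle $E_k\subset V$ of complex rank $k+1$.

Put $E=E_n$. The elements of $E$ are divisible by $\ell^{n+1}$ and
those of $Ej$ by $(\ell j)^{n+1}$, so $V=E\oplus Ej$. Let $S$ be $i$ on
$E$ and $-i$ on $Ej$, and put $V_k=E_k\oplus E_kj$ for $k\le n$. In the
chart $\ell=x+zy$ the bundle $E_k$ is spanned by $e_0,\dots,e_k$, where
\[
e_k=(x+zy)^{2n+1-k}(y-\bar zx)^k,\qquad
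\partial_ze_k=\frac{2n+1-k}{1+|z|^2}\,(\bar z e_k+e_{k+1}).
\]
Modulo $E_k$, therefore, $de_k$ is a positive multiple of $e_{k+1}dz$
for $k\le n$. For $k<n$ this gives (F1). By \eqref{eq:component} it
also shows that $A+Q$ vanishes on $V_{n-1}$ and sends $e_n$ to a
positive multiple of $e_{n+1}dz$. This form has type $(0,1)$, because
$e_{n+1}\in Ej$. Hence $A=0$, the line bundle $V_0$ is a Willmore
sphere, and the image of $Q$ contains $e_{n+1}$.

Suppose a hyperplane contains $e_{n+1}=(x+zy)^n(y-\bar zx)^{n+1}$ for
all $z$. Then it contains the coefficient of $z^r\bar z^s$ for $0\le
r\le n$ and $0\le s\le n+1$. This coefficient is a non--zero multiple
of $x^{n-r+s}y^{n+1+r-s}$. All monomials of degree $2n+1$ arise in this
way, a contradiction. Theorem~\ref{t:tangent} finishes the proof.
\end{proof}

\begin{rem}\label{rem:gap}
The example has $\mathcal W=0$ and so minimizes the energy. For $n=2$
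its tangent curves are surfaces in $S^4$ which violate the classical
Willmore equation. It therefore contradicts
\cite[Thm.~3.4 and Cor.~3.5]{LP} for the variational definition as
well.

The faulty step in \cite{LP} is the choice of an $\tilde L$--valued
primitive $C$ of the closed $\tilde L$--valued form $\delta_0$. A
primitive exists only with values in $H$: a section of $\tilde L$ whose
derivative lies in $\tilde L$ is annihilated by $\tilde\delta_0$, and
so is zero.
\end{rem}

We turn to envelopes and prove \cite[Thm.~3.8]{LP}. The choices of $b$,
$\beta$ and $\psi$ below are, up to a factor $2$, those made there.

\begin{theorem}\label{t:envelope}
Let $\tilde f:S^2\to\HP^{n-1}$, $n\ge2$, be a Willmore sphere, and
suppose that it is not the twistor projection of a holomorphic curve in
$\CP^{2n-1}$. Then there is a Willmore sphere $f:S^2\to\HP^n$ with
tangent curve $\tilde f$.
\end{theorem}

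\begin{proof}
Regard $\H^n$ as a hyperplane $H=\ker\alpha\subset\H^{n+1}$. By
Lemma~\ref{l:kernel} below, $\tilde A$ has only isolated zeros and its
kernel extends to a smooth bundle $W$ of hyperplanes in $H$. The total
space of $W$ has real dimension $4n-2$, so some $b\in H$ lies in no
fiber of $W$. Define the smooth map $\beta:S^2\to H^*$ by $\ker\beta=W$
and $\beta b=1$. Then $\tilde A=(\tilde Ab)\beta$. Since $\tilde A$
anticommutes with $\tilde S$, the bundle $W$ is $\tilde S$--stable.
Hence $\beta\tilde S=-N\beta$ for $N=-\beta\tilde Sb$, and $N^2=-1$.

The form $\st\tilde Ab$ is closed, so there is $\psi:S^2\to\H^{n+1}$
with
\[
\alpha\psi=1,\qquad d\psi=2\st\tilde Ab.
\]
This gives \eqref{eq:T2}. It also gives \eqref{eq:T1}, because $d\psi$
takes values in $\tilde L$, has the same zeros as $\tilde A$, and
satisfies
\[
d\psi\,N=-2\st\tilde A\tilde Sb=\tilde S\,d\psi=\st d\psi.
\]
Define $S$ by \eqref{eq:S}. Lemma~\ref{l:sameQ} yields $Q|_H=\tilde Q$.
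From $\beta b=1$ we get $\psi=Sb-\tilde Sb$, and hence
\[
Q\psi=QSb-\tilde Q\tilde Sb=\st Qb-\st\tilde Qb=0.
\]
By the same lemma, $\psi\H$ is a Willmore sphere with tangent curve
$\tilde f$.
\end{proof}

\begin{rem}\label{rem:variational}
On a compact surface $\int\langle A\wedge\st A\rangle$ and
$\int\langle Q\wedge\st Q\rangle$ differ by the topological constant
$2\pi\deg E$, see \cite[Sec.~3]{Le}. So $2\mathcal W$ is the energy of
the map $S$ up to a constant. On $S^2$, variations of the conformal
structure are reparametrizations. Hence Willmore spheres in our sense,
and in particular the envelopes above, are critical for $\mathcal W$.

Criticality alone passes to any Frenet envelope of a compact curve for
a simpler reason. A variation $f_t$ by Frenet curves induces a
variation $\tilde f_t$ of the tangent curve. From $Q\psi=0$ and
$PQ=\tilde QP$ we get $\langle Q\wedge\st Q\rangle=\langle\tilde
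Q\wedge\st\tilde Q\rangle$, so $\mathcal W(f_t)-\mathcal W(\tilde f_t)$
is constant. This argument is dual to \cite[Prop.~3.9]{Le}. By itself
it gives neither the existence of an envelope nor the equation
$d\st A=0$.
\end{rem}

\section{Technical Lemmas}

Two facts about a single Willmore curve remain to be proved. Nothing
from Section~\ref{sec:willmore} other than
Definition~\ref{def:willmore} is used here. We need the theorem of
Koszul and Malgrange \cite{KM}: on a complex vector bundle over a
Riemann surface, an operator of the local form $\partial_{\bar z}+c$,
with $c$ smooth and complex linear, annihilates some smooth frame near
each point.

Let $f:M\to\HP^n$ be a Willmore curve, put $E_k=E\cap V_k$, and denote
$\partial_z$ by a prime, where $z$ is a local coordinate. Write
\[
A=a\,dz+\bar a\,d\bar z,\qquad D=\partial_{\bar z}-\bar a.
\]
Here $a$ and $\bar a$ are complex linear, and $\bar a(vj)=(av)j$. From
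\eqref{eq:types} and (F2) we get
\[
aV\subset E_0,\qquad aE=0,\qquad \bar aV\subset E_0j,\qquad
\bar a(Ej)=0.
\]
For $\varphi\in\Gamma(E)$ we have $A\varphi=\bar a\varphi\,d\bar z$,
while $Q\varphi$ is a multiple of $dz$ since $\st Q=QS$. So
\eqref{eq:component} says that
\begin{equation}\label{eq:Qphi}
D\varphi\in\Gamma(E),\qquad
Q\varphi=(\text{the $Ej$--component of }\varphi')\,dz.
\end{equation}
If $\varphi\in\Gamma(E_k)$ with $k<n$, then $Q\varphi=0$ and
$\st\delta_k\varphi=\delta_k\varphi\,i$. Therefore
\begin{equation}\label{eq:flag}
\varphi'\in\Gamma(E_{k+1}),\qquad D\varphi\in\Gamma(E_k),\qquad
\delta_k\varphi\equiv\varphi'dz \mod V_k.
\end{equation}

Now differentiate $A=-S\st A$. As $d\st A=0$, and $Q$ vanishes on the
image of $A$, we find $dA=-dS\wedge\st A=2A\wedge A$. In coordinates
the equations for $d\st A$ and $dA$ read $\bar a'+a_{\bar z}=0$ and
$\bar a'-a_{\bar z}=2[a,\bar a]$. Thus $\bar a'=[a,\bar a]=-a_{\bar
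z}$, which is the harmonic map equation in the form used by Uhlenbeck
\cite{Uhlenbeck}. It gives
\begin{equation}\label{eq:commute}
Da=aD,\qquad D(\varphi')=(D\varphi)'+a\bar a\varphi
\quad\text{for }\varphi\in\Gamma(E).
\end{equation}

\begin{lemma}\label{l:kernel}
If a Willmore curve is not the twistor projection of a holomorphic
curve, then $A$ has only isolated zeros, and $\ker A$ extends across
them to a smooth bundle of quaternionic hyperplanes.
\end{lemma}

\begin{proof}
If $A\equiv0$, then $D=\partial_{\bar z}$ preserves $E_0$ by
\eqref{eq:flag}. Then $E_0$ is a holomorphic curve in $\CP^{2n+1}$ with
twistor projection $L$, which is excluded.

By \eqref{eq:commute}, $a$ is a holomorphic matrix in any frame
annihilated by $D$. Since $M$ is connected and $A\not\equiv0$, in a
coordinate centered at a given point we can write $a=z^ma_0$ with $a_0$
smooth and nowhere zero. The map $a_0$ takes values in $E_0$ and its
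conjugate $\bar a_0$ takes values in $E_0j$. So $a_0+\bar a_0$ is a
nowhere zero quaternionic linear map to the line bundle $L$. Its kernel
is $\ker a_0\cap\ker\bar a_0$, which equals $\ker A$ for $z\ne0$.
\end{proof}

\begin{lemma}\label{l:AQ}
A Willmore sphere satisfies $AQ=0$, that is, $A(X)Q(Y)=0$ for all
tangent vectors $X,Y$ at the same point.
\end{lemma}

\begin{proof}
Choose a local nowhere zero section $\varphi$ of $E_0$ with
$D\varphi=0$. By \eqref{eq:flag} its derivatives $\varphi^{(k)}$ lie in
$E_k$ for $k\le n$. Induction with \eqref{eq:flag} and
\eqref{eq:commute} then gives
\[
D\varphi^{(k+1)}=(D\varphi^{(k)})'+a\bar a\varphi^{(k)}\in\Gamma(E_k),
\qquad 0\le k\le n.
\]
Define a complex function $h$ by $a\varphi^{(n+1)}=\varphi h$. Since
$a$ commutes with $D$ and vanishes on $E_n=E$,
\[
\varphi\,h_{\bar z}=D(a\varphi^{(n+1)})=aD\varphi^{(n+1)}=0.
\]
Moreover $a$ annihilates $\varphi,\dots,\varphi^{(n)}$, so by the
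product and chain rules $h\,dz^{n+2}$ depends neither on $\varphi$ nor
on $z$. It is thus a holomorphic differential on $S^2$, and $h=0$.

Hence both $a$ and $\bar a$ annihilate the $Ej$--component of
$\varphi^{(n+1)}$. By \eqref{eq:Qphi} this means $AQ\varphi^{(n)}=0$.
Away from the Weierstrass points we have
$V=V_{n-1}\oplus\varphi^{(n)}\H$ by \eqref{eq:flag}, and $Q$ vanishes
on $V_{n-1}$. So $AQ=0$ there, and everywhere by continuity.
\end{proof}

\end{document}
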